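\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{assump}{Assumption}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf Pulsating fronts and propagating terraces\\ without counter-propagation}
\author{Claude}
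\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence of pulsating fronts and propagating terraces for spatially periodic reaction-diffusion equations in $\R^N$. Giletti and Rossi constructed them under a counter-propagation hypothesis and, in the multistable case, a linear stability hypothesis. We remove both. More generally, for any Lipschitz reaction term and any advection, two ordered periodic steady states are joined in every direction by a generalised terrace. This terrace is finite if the reaction term is analytic and one of the two states is isolated. We also settle the question of whether counter-propagation is automatic for self-adjoint diffusion: it is when the reaction term is of class $C^{1,1}$, and it can fail in the class $C^{1,\gamma}$ for every $\gamma<1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the equation
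\begin{equation}\label{eq:main}
\partial_t u=\dv(A(x)\nabla u)+b(x)\cdot\nabla u+f(x,u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
with $N\geq1$. The matrix field $A$ is smooth and uniformly elliptic, the vector field $b$ is smooth, and $f$ is locally Lipschitz continuous. All three are \emph{periodic}, that is, invariant under translation of $x$ by $\Z^N$. We write $\T^N=\R^N/\Z^N$. We speak of the \emph{gradient case} when $b\equiv0$ and $A$ is symmetric. This is the setting of Giletti and Rossi~\cite{GR}, where the symmetry of $A$ is used through the energy functional.

We suppose throughout that $f(\cdot,0)\equiv0$ and that there is a periodic steady state $\bar p>0$. Let $\St$ be the set of periodic steady states $q$ with $0\leq q\leq\bar p$. It is compact in $C^2(\T^N)$ by elliptic estimates. By the strong maximum principle, two distinct elements of $\St$ which are ordered are strictly ordered.

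A state $q\in\St$ is \emph{asymptotically stable} if, for some $\delta>0$, every solution whose initial datum satisfies $|u_0-q|\leq\delta$ converges uniformly to $q$ as $t\to+\infty$. We shall consider three hypotheses on $\St$.

\begin{assump}[Bistable case]\label{ass:bi}
The asymptotically stable elements of $\St$ are exactly $0$ and $\bar p$, and no two distinct elements of $\St\setminus\{0,\bar p\}$ are ordered.
\end{assump}

\begin{assump}[Multistable case]\label{ass:multi}
The set $\St$ has finitely many asymptotically stable elements, including $0$ and $\bar p$. Whenever $q<\tilde q$ belong to $\St$, one of these elements $p$ satisfies $q\leq p\leq\tilde q$.
\end{assump}

\begin{assump}[Finite chains]\label{ass:chain}
Every totally ordered subset of $\St$ is finite.
\end{assump}

Each of these implies the next. For the second implication, note that under Assumption~\ref{ass:multi} a chain of $2m$ states produces $m$ distinct asymptotically stable ones.

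We also need one-sided notions. The state $q$ is \emph{stable from above} if, for some $\delta>0$, it attracts all data with $q\leq u_0\leq q+\delta$. It is \emph{unstable from above} if there are $p\in\St$ and a spatially periodic entire solution $w$ such that
\begin{equation}\label{eq:orbit}
q<w<p,\qquad w(-\infty,\cdot)=q,\qquad w(+\infty,\cdot)=p,
\end{equation}
with uniform limits. Stability and instability from below are defined symmetrically. We call $q$ \emph{repelling} if it is unstable from both sides. Under Assumption~\ref{ass:multi}, every element of $\St$ is either asymptotically stable or repelling (Lemma~\ref{lem:dich}). Finally, when $\partial_uf$ exists and is continuous, $\lambda_q$ denotes the periodic principal eigenvalue of
$$\mathcal L_q:=\dv(A\nabla\,\cdot\,)+b\cdot\nabla+\partial_uf(x,q(x)),$$
and $q$ is \emph{linearly stable} if $\lambda_q<0$, \emph{linearly unstable} if $\lambda_q>0$.

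\paragraph{Fronts and terraces} We use the notions of~\cite{GR}. Pulsating fronts go back to \cite{Xin,BH,W}, among others, and terraces to \cite{FM,DGM}.

\begin{defi}\label{def:front}
Let $p>q$ belong to $\St$. A \emph{pulsating front} connecting $p$ to $q$, with direction $e\in\Sph$ and speed $c\in\R$, is an entire solution $U(x,x\cdot e-ct)$ of \eqref{eq:main} such that $U(x,z)$ is periodic in $x$ and
$$q<U<p,\qquad U(\cdot,-\infty)=p,\qquad U(\cdot,+\infty)=q,$$
with uniform limits. The front is \emph{monotone} if $U$ is nonincreasing in $z$ and $U(x,x\cdot e-ct+\zeta)$ is a solution for every $\zeta\in\R$.
\end{defi}

When $c=0$ the front is a stationary solution and, as in~\cite{GR}, the profile $U$ may be discontinuous.

\begin{defi}\label{def:terrace}
Let $P>R$ belong to $\St$. A \emph{propagating terrace} connecting $P$ to $R$ in the direction $e$ consists of states $P=q_0>q_1>\dots>q_J=R$ in $\St$, called \emph{platforms}, and of monotone fronts $U_j$ connecting $q_{j-1}$ to $q_j$ in the direction $e$, whose speeds satisfy $c_1\leq\dots\leq c_J$. The platforms other than $P$ and $R$ are called \emph{intermediate}.
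\end{defi}

For an arbitrary $f$ such an object need not exist, as $f\equiv0$ shows. We therefore allow infinitely many platforms, as in the systems of waves used for homogeneous equations \cite{VVV,Pol}.

\begin{defi}\label{def:gen}
Let $\Qc\subset\St$ be closed and totally ordered, with $0,\bar p\in\Qc$. A \emph{gap} of $\Qc$ is a pair $p>q$ in $\Qc$ with no element of $\Qc$ strictly in between. A \emph{generalised terrace} in the direction $e$, with set of platforms $\Qc$, assigns to each gap $p>q$ a monotone front connecting $p$ to $q$ in the direction $e$, in such a way that a higher front is never faster than a lower one.
\end{defi}

If $\Qc$ is finite, this is a propagating terrace connecting $\bar p$ to $0$.

\paragraph{Main results} We first recall what is known. In the gradient case and under Assumption~\ref{ass:multi}, let $q\in\St$ be repelling, and let $p_+>q>p_-$ be states adjacent to it. The equation is monostable on each side of $q$. By Weinberger's theorem \cite{W}, see \cite[Theorem~1.3]{GR}, the fronts connecting $p_+$ to $q$ in a direction $e$ have a least speed $\overline c_q$, and those connecting $q$ to $p_-$ have a greatest speed $\underline c_q$. The \emph{counter-propagation} condition \cite[Assumption~1.3]{GR} is
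\begin{equation}\label{eq:CP}
\overline c_q>\underline c_q\qquad\text{for every repelling $q\in\St$ and every $e\in\Sph$.}
\end{equation}

\begin{theo}[{\cite[Theorems 1.4 and 1.5]{GR}}]\label{th:GR}
In the gradient case, suppose that \eqref{eq:CP} holds and let $e\in\Sph$. Under Assumption~\ref{ass:bi}, a monotone front connects $\bar p$ to $0$ in the direction $e$. Under Assumption~\ref{ass:multi}, if $\partial_uf$ is continuous and all asymptotically stable states are linearly stable, a propagating terrace with stable platforms connects $\bar p$ to $0$ in the direction $e$.
\end{theo}

Counter-propagation is also assumed in the abstract theory of Fang and Zhao~\cite{FZ}. Ducrot's bistable theorem~\cite{Duc} and the recent study of terraces in~\cite{GR2} require the unstable states to be linearly unstable, which implies \eqref{eq:CP}. Terraces for degenerate equations have been obtained in the homogeneous case \cite{VVV,Pol} and, by counting zeros, in dimension one \cite{DGM,GM}. Those methods are not available for periodic equations with $N\geq2$. For a general advection term, Ding and Xu~\cite{DX} construct moving bistable fronts when the period is small, and they describe the existence problem with advection as largely open.

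Our first result removes from Theorem~\ref{th:GR} the condition \eqref{eq:CP}, the linear stability and the differentiability of $f$.

\begin{theo}[Bistable and multistable cases]\label{th:stable}
Consider the gradient case and let $e\in\Sph$.
\begin{enumerate}[$(i)$]
\item Under Assumption~\ref{ass:bi}, a monotone pulsating front connects $\bar p$ to $0$ in the direction $e$.
\item Under Assumption~\ref{ass:multi}, there is a propagating terrace connecting $\bar p$ to $0$ in the direction $e$ whose platforms are all asymptotically stable.
\item Under Assumption~\ref{ass:chain}, there is a propagating terrace connecting $\bar p$ to $0$ in the direction $e$ in which each intermediate platform is stable from at least one side.
\end{enumerate}
\end{theo}

In $(iii)$ nothing is assumed about the stability of $0$ and $\bar p$. The proof starts from the next theorem, which needs neither a gradient structure nor any hypothesis on $\St$.

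\begin{theo}[General case]\label{th:gen}
For every $e\in\Sph$, equation \eqref{eq:main} has a generalised terrace in the direction $e$. In particular, under Assumption~\ref{ass:chain}, it has a propagating terrace connecting $\bar p$ to $0$.

Furthermore, if $\partial_uf$ is continuous, no platform other than $0$ and $\bar p$ is linearly unstable.
\end{theo}

Say that $f$ is \emph{analytic in $u$} if $f(x,\cdot)$ agrees near $[0,\max\bar p]$ with a bounded holomorphic function on a complex neighbourhood of this interval, the neighbourhood and the bound being independent of $x$.

\begin{cor}\label{cor}
Let $A$ and $b$ be arbitrary and let $e\in\Sph$.
\begin{enumerate}[$(i)$]
\item If $\partial_uf$ is continuous and all the elements of $\St\setminus\{0,\bar p\}$ are linearly unstable, then a monotone pulsating front connects $\bar p$ to $0$ in the direction $e$.
\item If $f$ is analytic in $u$ and one of the states $0$, $\bar p$ is isolated in $\St$, then Assumption~\ref{ass:chain} holds, and a propagating terrace connects $\bar p$ to $0$ in the direction $e$.
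\end{enumerate}
\end{cor}

Statement $(ii)$ requires no knowledge of the intermediate states. It applies for instance to $f=u(1-u)(u-\theta(x))$, for every periodic Lipschitz function $0<\theta<1$.

We finally turn to condition \eqref{eq:CP} itself. Giletti and Rossi prove that $\overline c_q\geq0\geq\underline c_q$, with strict inequalities if $q$ is linearly unstable \cite[Proposition~A.2]{GR}. They leave open whether these speeds can vanish in general. The answer depends on the regularity of $f$. Say that $f$ is \emph{$C^{1,1}$ in $u$} if $\partial_uf$ exists and is locally Lipschitz continuous in $u$, uniformly in $x$.

\begin{theo}[Counter-propagation]\label{th:CP}
Consider the gradient case, with $f$ of class $C^{1,1}$ in $u$. If $q\in\St$ is unstable from above, every pulsating front connecting a larger state to $q$ has positive speed. If $q$ is unstable from below, every pulsating front connecting $q$ to a smaller state has negative speed. In particular, Assumption~\ref{ass:multi} implies \eqref{eq:CP}.
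\end{theo}

\begin{prop}\label{prop:ex}
Let $N\geq1$ and $\gamma\in(0,1)$. There is a periodic $f$ of class $C^{1,\gamma}$ such that the equation $\partial_tu=\Delta u+f(x,u)$ satisfies Assumption~\ref{ass:bi}, the states $0$ and $\bar p$ are linearly stable, $\St=\{0,q,\bar p\}$, and $\overline c_q=\underline c_q=0$ in the direction $(1,0,\dots,0)$.
\end{prop}

Thus Theorem~\ref{th:stable} gives bistable fronts for equations in which counter-propagation is false.

\begin{rmk}
These are existence results. We do not claim that the terraces are unique, or minimal in the sense of \cite{GM,Pol}, or that their speeds are nonzero. Uniqueness can fail when a speed vanishes~\cite{GM}. We do not know whether Theorem~\ref{th:stable} holds outside the gradient case.
\end{rmk}

\paragraph{Plan of the paper} Section~\ref{sec:1D} outlines the method on the homogeneous equation. Theorem~\ref{th:gen} is proved in Section~\ref{sec:slow} and Theorem~\ref{th:stable} in Section~\ref{sec:stable}. Section~\ref{sec:CP} contains the proofs of Theorem~\ref{th:CP} and Proposition~\ref{prop:ex}. The Appendix gathers facts on periodic steady states and the proof of Corollary~\ref{cor}. Theorem~\ref{th:GR} is not used.

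\section{The method in the 1-D homogeneous case}\label{sec:1D}

This section is only a guide to the proofs. The fronts of $\partial_tu=\partial_{xx}u+f(u)$ solve $U''+cU'+f(U)=0$, where $c$ is unknown. We replace $c$ by a slowly increasing function of the position and look for a nonincreasing solution of
\begin{equation}\label{eq:toy}
U''+\eps zU'+f(U)=0
\end{equation}
going from $\bar p$ to $0$. No unknown parameter is left, and monotone iteration gives a solution. Seen from a point $z_\eps$ with $\eps z_\eps\to c$, it converges to a constant or to a front with speed $c$. Lower levels are reached further to the right, where $\eps z$ is larger. So all the fronts are obtained at once, with their speeds in the right order.

The term $\eps zU'$ is borrowed from the self-similar viscosity method of Dafermos~\cite{Daf} for the Riemann problem. In the periodic case we combine it with the elliptic regularisation of the profile equation used in \cite{BH,Duc}.

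It remains to avoid repelling platforms. An energy argument shows that the two fronts adjacent to such a platform are stationary. This cannot happen for a homogeneous equation, but it can for a periodic one. We then use the two stationary fronts as barriers and minimise the energy between them. The minimiser is a stationary front which crosses the repelling state.

\section{A profile equation with slowly varying speed}\label{sec:slow}

In this section $A$ and $b$ are arbitrary and $e\in\Sph$ is fixed.

\subsection{The approximate problem}

Let $\Lambda$ be a Lipschitz constant of $f(x,\cdot)$ on $[0,\max\bar p]$, valid for all $x$, and set
$$\kappa:=\Lambda+2+\max_{\T^N}\big(Ae\cdot e+|\dv(Ae)|+|b\cdot e|\big),\qquad D:=\nabla_x+e\,\partial_z .$$
For $\eps\in(0,1)$, the operator
$$L_\eps U:=D\cdot(A\,DU)+b\cdot DU+\eps\,\partial_{zz}U+\eps z\,\partial_zU$$
is uniformly elliptic on the cylinder $C_\eps:=\T^N\times[-2\kappa/\eps,2\kappa/\eps]$.

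\begin{lem}\label{lem:approx}
The equation $L_\eps U+f(x,U)=0$ has a classical solution $U_\eps$ in $C_\eps$, equal to $\bar p$ on the left end and to $0$ on the right end, such that $0\leq U_\eps\leq\bar p$, $\partial_zU_\eps\leq0$ and
\begin{equation}\label{eq:tails}
U_\eps\leq\|\bar p\|_\infty\exp(\kappa/\eps-z),\qquad \bar p-U_\eps\leq\|\bar p\|_\infty\exp(\kappa/\eps+z).
\end{equation}
\end{lem}

\begin{proof}
Let $K:=\Lambda+1$ and $U^0:=0$. Define $U^{k+1}\in C^{2,\alpha}(C_\eps)$ as the solution of
$$(K-L_\eps)U^{k+1}=f(x,U^k)+KU^k$$
with the stated boundary values. The map $u\mapsto f(x,u)+Ku$ is increasing on $[0,\max\bar p]$, and both $0$ and $\bar p$ solve $L_\eps U+f(x,U)=0$. The maximum principle then gives $0\leq U^k\leq U^{k+1}\leq\bar p$.

Suppose that $\partial_zU^k\leq0$ and let $W:=\partial_zU^{k+1}$. The previous bounds imply $W\leq0$ on both ends of $C_\eps$. In the weak sense,
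$$(K-\eps-L_\eps)W=\partial_z\big(f(x,U^k)+KU^k\big)\leq0 .$$
As $K>\eps$, the weak maximum principle yields $W\leq0$. So all the $U^k$ are nonincreasing in $z$. By elliptic estimates they converge to a classical solution $U_\eps$.

Let $g(z):=\|\bar p\|_\infty\exp(\kappa/\eps-z)$. The choice of $\kappa$ gives $L_\eps g\leq-(\Lambda+1)g$ for $z\geq\kappa/\eps$. If $\theta:=\max U_\eps/g$ were larger than $1$, it would be attained at an interior point with $z>\kappa/\eps$. At that point
$$0\geq L_\eps(U_\eps-\theta g)\geq-\Lambda U_\eps+(\Lambda+1)\theta g=\theta g>0,$$
which is absurd. This proves the first bound in \eqref{eq:tails}. The second follows in the same way, since $L_\eps\exp(z)\leq-(\Lambda+1)\exp(z)$ for $z\leq-\kappa/\eps$.
\end{proof}

\subsection{Passing to the limit}

We call \emph{wave of speed $c$} a function $0\leq U(x,z)\leq\bar p(x)$, periodic in $x$ and nonincreasing in $z$, such that $u_\zeta(t,x):=U(x,x\cdot e-ct+\zeta)$ solves \eqref{eq:main} for every $\zeta\in\R$.

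\begin{lem}\label{lem:wave}
The limits $p:=U(\cdot,-\infty)$ and $q:=U(\cdot,+\infty)$ of a wave are uniform and belong to $\St$. If $p\not\equiv q$, the wave is a monotone front connecting $p$ to $q$.
\end{lem}

\begin{proof}
By parabolic estimates, $u_\zeta$ converges locally uniformly to a solution as $\zeta\to\pm\infty$. Hence $p,q\in\St$. For $x\in[0,1]^N$ and $z\geq\zeta+\sqrt N$ we have $q(x)\leq U(x,z)\leq u_\zeta(0,x)$, so the limit $q$ is uniform. The same holds for $p$. If $p\not\equiv q$, no $u_\zeta(t,\cdot)$ coincides with $p$ or $q$, because of its behaviour as $x\cdot e\to\pm\infty$. The strong maximum principle gives $q<U<p$.
\end{proof}

Waves of speed $0$ correspond, through $U(x,z)=u_{z-x\cdot e}(x)$, to families of stationary solutions $0\leq u_\zeta\leq\bar p$ such that
\begin{equation}\label{eq:family}
\zeta\mapsto u_\zeta\ \text{ is nonincreasing},\qquad u_\zeta(\cdot+k)=u_{\zeta+k\cdot e}\quad\text{for all }k\in\Z^N .
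\end{equation}

\begin{lem}\label{lem:compact}
Let $\eps_n\to0$ and $\eps_nz_n\to c\in[-\kappa,\kappa]$. A subsequence of $V_n(x,z):=U_{\eps_n}(x,z+z_n)$ converges, almost everywhere and in $L^1_{loc}(\T^N\times\R)$, to a wave of speed $c$.
\end{lem}

\begin{proof}
The domains of the $V_n$ exhaust $\T^N\times\R$, and
$$D\cdot(A\,DV_n)+b\cdot DV_n+\eps_n\partial_{zz}V_n+\eps_n(z+z_n)\partial_zV_n+f(x,V_n)=0 .$$
By monotonicity, $\|\partial_zV_n\|_{L^1}\leq\|\bar p\|_\infty$. Multiplying the equation by $\eta(z)^2V_n$, with $\eta\in C_c^\infty(\R)$, we get
\begin{align*}
\int\eta^2A\,DV_n\cdot DV_n\leq{}&-2\int\eta\eta'V_n\big(e\cdot A\,DV_n+\eps_n\partial_zV_n\big)\\
&+\int\eta^2V_n\big(b\cdot DV_n+\eps_n(z+z_n)\partial_zV_n+f(x,V_n)\big).
\end{align*}
The right-hand side is at most $C(1+\|\eta DV_n\|_{L^2})$, with $C$ independent of $n$. Thus $DV_n$ is bounded in $L^2_{loc}$. Since $\nabla_xV_n=DV_n-e\,\partial_zV_n$, the sequence $(V_n)$ is bounded in $W^{1,1}_{loc}$. We extract a subsequence converging in $L^1_{loc}$ and almost everywhere, and we set $V:=\limsup V_n$ at every point. This function is periodic in $x$ and nonincreasing in $z$, and $DV\in L^2_{loc}$. The function $v(x,\zeta):=V(x,x\cdot e+\zeta)$ satisfies $\nabla_xv\in L^2_{loc}$ and
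\begin{equation}\label{eq:weak}
\dv_x(A\nabla_xv)+b\cdot\nabla_xv+c\,\partial_\zeta v+f(x,v)=0\qquad\text{in }\mathcal D'(\R^{N+1}).
\end{equation}

If $c\neq0$, then $v(x,-ct)$ is a bounded weak solution of \eqref{eq:main}, so it agrees almost everywhere with a classical one. The corresponding continuous representative of $V$ is a wave.

Let $c=0$ and fix any $\zeta\in\R$. By \eqref{eq:weak}, the average $v_h:=h^{-1}\int_\zeta^{\zeta+h}v(\cdot,s)\,ds\in H^1_{loc}$ solves
$$\dv(A\nabla v_h)+b\cdot\nabla v_h=-\frac1h\int_\zeta^{\zeta+h}f(x,v(x,s))\,ds .$$
So the $v_h$ are bounded in $W^{2,r}_{loc}$ for every $r<\infty$. As $h\searrow0$, they converge pointwise to $v(\cdot,\zeta^+)$, and the right-hand side converges pointwise and boundedly to $-f(x,v(x,\zeta^+))$. Therefore $v(\cdot,\zeta^+)$ agrees almost everywhere with a stationary solution $u_\zeta$. The functions $v(\cdot,\zeta^+)$ satisfy \eqref{eq:family}, hence so do the continuous functions $u_\zeta$. By Fubini's theorem, the associated wave equals $V$ almost everywhere.
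\end{proof}

\subsection{Assembling the terrace}

\begin{proof}[Proof of Theorem~\ref{th:gen}, existence]
Write $\mean{v}:=\int_{\T^N}v$ and take $\eps_n\to0$. The function $z\mapsto\mean{U_{\eps_n}(\cdot,z)}$ is continuous and nonincreasing, and it goes from $\mean{\bar p}$ to $0$. For each rational $s\in(0,\mean{\bar p})$, choose a point $z_n(s)$ at which it equals $s$. Then $z_n(s)$ is decreasing in $s$, and \eqref{eq:tails} gives $|z_n(s)|\leq\kappa/\eps_n+C_s$, with $C_s$ independent of $n$. By Lemma~\ref{lem:compact} and a diagonal extraction, we may assume the following for all such rationals:
\begin{itemize}
\item $\eps_nz_n(s)\to c(s)\in[-\kappa,\kappa]$;
\item $U_{\eps_n}(\cdot,\cdot+z_n(s))$ converges to a wave $U^s$ of speed $c(s)$;
\item for $s<s'$, $z_n(s)-z_n(s')\to d(s,s')\in[0,+\infty]$.
\end{itemize}
The function $c$ is nonincreasing. Let $p^s:=U^s(\cdot,-\infty)$ and $q^s:=U^s(\cdot,+\infty)$. The choice of $z_n(s)$ gives
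\begin{equation}\label{eq:means}
\mean{q^s}\leq s\leq\mean{p^s}.
\end{equation}

Let $s<s'$. If $d(s,s')$ is finite, then $U^s$ is almost everywhere a translate of $U^{s'}$ in $z$. If it is infinite, then $U^s\leq U^{s'}(\cdot,\cdot+h)$ almost everywhere for each $h\in\N$. Consequently,
\begin{equation}\label{eq:alt}
\text{either }\ (p^s,q^s)=(p^{s'},q^{s'}),\qquad\text{or }\ p^s\leq q^{s'} .
\end{equation}
Let $\Qc$ be the closure in $\St$ of the set formed by $0$, $\bar p$ and all the $p^s$, $q^s$. By \eqref{eq:alt}, $\Qc$ is totally ordered, and for each $s$ it has no element strictly between $q^s$ and $p^s$.

Given a gap $p>q$ of $\Qc$, choose a rational $s\in(\mean q,\mean p)$. From \eqref{eq:means} we get $q^s\leq q$ and $p^s\geq p$. By the previous paragraph, both are equalities. Lemma~\ref{lem:wave} shows that $U^s$ is a monotone front connecting $p$ to $q$, and we assign it to this gap. A higher gap corresponds to a larger $s$, hence to a speed which is not larger. This is a generalised terrace.
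\end{proof}

\begin{rmk}\label{rmk:pair}
The result applies between any two states $P>R$ of $\St$. It suffices to consider the equation for $u-R$, whose reaction term is $f(x,R(x)+u)-f(x,R(x))$.
\end{rmk}

\subsection{Linearly unstable states}

Here $\partial_uf$ is continuous. We first observe that
\begin{equation}\label{eq:accum}
\text{if $q_n\to q$ in $\St$, with $q_n>q$ or $q_n<q$ for each $n$, then $\lambda_q=0$.}
\end{equation}
Indeed, by elliptic estimates, a subsequence of $|q_n-q|/\|q_n-q\|_\infty$ converges to a nontrivial nonnegative element of the kernel of $\mathcal L_q$.

The next lemma expresses the familiar principle that linear instability implies counter-propagation, cf.~\cite{FZ,GR}. We give a proof which allows for advection.

\begin{lem}\label{lem:lin}
Let $\lambda_q>0$. Let $U^+$ and $U^-$ be monotone fronts in the direction $e$, connecting $p_+$ to $q$ and $q$ to $p_-$, with speeds $c^+$ and $c^-$. Then $c^+>c^-$.
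\end{lem}

\begin{proof}
Suppose that $c:=c^+\leq c^-$. Let $\varphi>0$ be a principal eigenfunction of $\mathcal L_q$. Let $\chi^+$ and $\chi^-$ be the indicator functions of $\{x\cdot e\leq0\}$ and of its complement, and let $v^\pm$ solve $\partial_tv=\mathcal L_qv$ with initial data $\varphi\chi^\pm$. Since $v^++v^-=\exp(\lambda_qt)\varphi$, one of the two is at least $\frac12\exp(\lambda_qT)\min\varphi$ at the point $(T,cTe)$. By the parabolic Harnack inequality, we can fix $T$ so large that this one is at least $2\varphi$ at time $\tau:=T+1$ on the ball $B$ of centre $c\tau e$ and radius $2+\sqrt N$.

Suppose that it is $v^+$. At time $\tau$, the solution of \eqref{eq:main} with datum $q+\delta\varphi\chi^+$ equals $q+\delta v^++o(\delta)$, uniformly as $\delta\to0$. Fix $\delta>0$ so small that it exceeds $q+\delta\varphi$ on $B$ at that time, and that $q+\delta\varphi<p_+$. There is $z_0$ with $U^+(\cdot,z_0)\geq q+\delta\varphi$. Then $U^+(x,x\cdot e+z_0)\geq q+\delta\varphi\chi^+$ and, by comparison,
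$$U^+(x,x\cdot e-c\tau+z_0)\geq q(x)+\delta\varphi(x)\qquad\text{for }x\in B.$$
The ball $B$ contains a translate of $[0,1]^N$ on which $x\cdot e-c\tau\geq1$. By monotonicity and periodicity, $U^+(\cdot,z_0+1)\geq q+\delta\varphi$. Iterating, we contradict $U^+(\cdot,+\infty)=q$.

If it is $v^-$, we use a cube in $B$ on which $x\cdot e-c^-\tau\leq x\cdot e-c\tau\leq-1$. In the same way, $U^-(\cdot,z_0)\leq q-\delta\varphi$ implies $U^-(\cdot,z_0-1)\leq q-\delta\varphi$. This contradicts $U^-(\cdot,-\infty)=q$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:gen}]
Let $q\in\Qc\setminus\{0,\bar p\}$ be linearly unstable. By \eqref{eq:accum}, it is isolated in the compact set $\Qc$. So it is an endpoint of a gap on each side, and Lemma~\ref{lem:lin} contradicts the order of the speeds.
\end{proof}

\section{A terrace with stable platforms}\label{sec:stable}

In this section and the next we are in the gradient case. Set $F(x,u):=\int_0^uf(x,s)\,ds$ and
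$$E_\Omega(v):=\int_\Omega\Big(\frac12A\nabla v\cdot\nabla v-F(x,v)\Big)dx .$$
For periodic $v$ we write $E(v):=E_{(0,1)^N}(v)$. For $q\leq p$ in $\St$, we denote by $[q,p]$ the set of $v\in H^1(\T^N)$ with $q\leq v\leq p$.

Along a solution $w$ as in \eqref{eq:orbit} we have $\frac d{dt}E(w)=-\int_{\T^N}(\partial_tw)^2$, whence $E(w(t,\cdot))<E(q)$ for all $t$. Taking $t$ very negative, we find that
\begin{equation}\label{eq:notmin}
\text{if $q$ is unstable from above, it does not minimise $E$ on $[q,p]$ for any $p>q$ in $\St$.}
\end{equation}
The symmetric statement holds from below. In general, ``above'' and ``below'' are exchanged by the substitution $u\mapsto\bar p-u$, $e\mapsto-e$. It leads to an equation of the same type, changes the sign of the speeds and changes $E$ by a constant.

\subsection{Minimising between two stationary waves}

We use smallest minimisers, in the way Caffarelli and de la Llave~\cite{CL} do to construct plane-like minimisers; see also~\cite{Val}.

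Let $0\leq u^1\leq u^2\leq\bar p$ be stationary solutions in $\R^N$. For a ball $B$, let $\mathcal K_B$ be the set of $v\in u^1+H^1_0(B)$ with $u^1\leq v\leq u^2$, extended by $u^1$ outside $B$. The functional $E_B$ has minimisers in $\mathcal K_B$, and they solve the stationary equation in $B$. To see this, replace $f(x,u)$ by $f(x,u^1(x))$ for $u<u^1(x)$ and by $f(x,u^2(x))$ for $u>u^2(x)$. The modified functional is coercive on $u^1+H^1_0(B)$, and on $\mathcal K_B$ it differs from $E_B$ by a constant. Its minimisers belong to $\mathcal K_B$, as one sees by testing with $(v-u^2)^+$ and $(u^1-v)^+$.

The minimisers form a compact subset of $L^1(B)$. This set is stable under pointwise minimum, because
\begin{equation}\label{eq:lattice}
E_B(\min(v,w))+E_B(\max(v,w))=E_B(v)+E_B(w).
\end{equation}
Hence a minimiser with least integral lies below all the others. We denote it by $\mu_B[u^1,u^2]$.

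\begin{lem}\label{lem:mu}
The function $\mu_B[u^1,u^2]$ is nondecreasing with respect to $B$, $u^1$ and $u^2$.
\end{lem}

\begin{proof}
Let $B\subset B'$, $u^1\leq\tilde u^1$ and $u^2\leq\tilde u^2$. Set $v:=\mu_B[u^1,u^2]$ and $w:=\mu_{B'}[\tilde u^1,\tilde u^2]$. Then $\max(v,w)$ is admissible in the problem defining $w$. By \eqref{eq:lattice} in $B'$, we get $E_{B'}(\min(v,w))\leq E_{B'}(v)$. Now $\min(v,w)$ is admissible in the problem defining $v$, and it equals $v$ outside $B$. It is thus a minimiser of that problem, so that $v\leq\min(v,w)$.
\end{proof}

We set $\mu[u^1,u^2]:=\sup_B\mu_B[u^1,u^2]$. By Lemma~\ref{lem:mu} and elliptic estimates, this is the $C^1_{loc}$ limit of $\mu_B[u^1,u^2]$ as $B$ increases to $\R^N$. It is a stationary solution between $u^1$ and $u^2$. The map $\mu$ is nondecreasing in both arguments and commutes with translations by $\Z^N$.

Let now $U^1\leq U^2$ be waves of speed $0$, with families $(u^1_\zeta)$ and $(u^2_\zeta)$. The family $w_\zeta:=\mu[u^1_\zeta,u^2_\zeta]$ satisfies \eqref{eq:family}. It defines a wave of speed $0$, which we denote by $\mu[U^1,U^2]$. Elements of $\St$ are regarded as waves independent of $z$. For $q\leq p$ in $\St$, the wave $\mu[q,p]$ is independent of $z$ too.

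\begin{lem}\label{lem:ends}
Let $W:=\mu[U^1,U^2]$. Then $W(\cdot,+\infty)$ minimises $E$ on $[U^1(\cdot,+\infty),U^2(\cdot,+\infty)]$, and the same holds at $-\infty$.
\end{lem}

\begin{proof}
Let $a:=W(\cdot,+\infty)$ and let $g$ belong to the order interval in the statement. For an integer $n\geq3$, let $\Omega:=(0,n)^N$. Take a cut-off function $0\leq\eta\leq1$ supported in $\Omega$, equal to $1$ on $[1,n-1]^N$, with gradient bounded independently of $n$. Set $g_\zeta:=\max(u^1_\zeta,\min(g,u^2_\zeta))$.

If $B\supset\Omega$ and $v:=\mu_B[u^1_\zeta,u^2_\zeta]$, then $(1-\eta)v+\eta g_\zeta$ is admissible and equals $v$ outside $\Omega$. Hence
$$E_\Omega(v)\leq E_\Omega\big((1-\eta)v+\eta g_\zeta\big).$$
We let $B$ increase to $\R^N$ and then $\zeta\to+\infty$. The solutions $w_\zeta$, $u^1_\zeta$, $u^2_\zeta$ converge in $C^1_{loc}$, and so $g_\zeta\to g$ in $H^1(\Omega)$. We obtain
$$n^NE(a)=E_\Omega(a)\leq E_\Omega\big((1-\eta)a+\eta g\big)\leq n^NE(g)+Cn^{N-1},$$
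with $C$ independent of $n$. Thus $E(a)\leq E(g)$. The proof at $-\infty$ is identical.
\end{proof}

\subsection{The sign of the speed}

\begin{lem}\label{lem:sign}
Consider a pulsating front connecting $p$ to $q$ with speed $c$. If $c<0$, then $q$ minimises $E$ on $[q,p]$ and $E(q)<E(p)$. If $c>0$, then $p$ minimises $E$ on $[q,p]$ and $E(p)<E(q)$.
\end{lem}

\begin{proof}
By symmetry we may suppose that $c<0$. The front $u(t,x)=U(x,x\cdot e-ct)$ then converges locally uniformly to $p$ as $t\to-\infty$, and to $q$ as $t\to+\infty$. For a ball $B$, the function $v:=\mu_B[q,p]$ solves the equation in $B$ and equals $q$ on $\partial B$. By the strong maximum principle, $v<p$ on $\overline B$. So $u(t,\cdot)\geq v$ in $B$ for very negative $t$, and then for all $t$ by comparison. It follows that $v\equiv q$. Hence $\mu[q,p]=q$, and $q$ minimises $E$ on $[q,p]$ by Lemma~\ref{lem:ends}.

The strict inequality comes from the usual energy identity. As $c\neq0$, the profile solves $D\cdot(A\,DU)+c\,\partial_zU+f(x,U)=0$, where $DU$ and $-c\,\partial_zU$ correspond to $\nabla u$ and $\partial_tu$. The difference quotients of $u$ in time solve linear equations with bounded coefficients, so $\partial_tu\in H^1_{loc}(\R^{N+1})$. We can therefore multiply by $\partial_zU$ and integrate by parts:
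$$c\int_{\T^N\times(-Z,Z)}(\partial_zU)^2=\bigg[\int_{\T^N}\Big(\frac12A\,DU\cdot DU-F(x,U)-\partial_zU\;e\cdot A\,DU\Big)dx\bigg]_{z=-Z}^{z=Z}.$$
By parabolic estimates, the right-hand side tends to $E(q)-E(p)$ as $Z\to+\infty$. The limit of the left-hand side is negative.
\end{proof}

\subsection{Removing the repelling platforms}

Fix the direction $e$. We call a propagating terrace \emph{stationary} if all its speeds are zero.

\begin{prop}\label{prop:remove}
Suppose that Assumption~\ref{ass:chain} holds. If $P>R$ are connected by a stationary terrace, they are also connected by a stationary terrace with no repelling intermediate platform.
\end{prop}

\begin{proof}
Suppose that some pair $P>R$ violates the statement. We may choose it with $[R,P]$ minimal for inclusion, since the endpoints of an infinite strictly nested sequence of intervals would form an infinite chain. Among the stationary terraces connecting $P$ to $R$, take one with the least number of repelling intermediate platforms. Let $q$ be one of these platforms. Let $U^+$ and $U^-$ be the adjacent fronts, connecting $p_+$ to $q$ and $q$ to $p_-$.

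\smallskip
\emph{Step 1: three new waves.} We have $p_-<U^-<q<U^+<p_+$. Define
$$W^+:=\mu[U^+,p_+],\qquad W^0:=\mu[U^-,U^+],\qquad W^-:=\mu[p_-,U^-].$$
Then $W^+(\cdot,-\infty)=p_+$ and $W^-(\cdot,+\infty)=p_-$. By Lemma~\ref{lem:ends},
\begin{align*}
a_+':=W^+(\cdot,+\infty)\ \text{ and }\ a_+:=W^0(\cdot,-\infty)&\quad\text{minimise $E$ on }[q,p_+],\\
a_-:=W^0(\cdot,+\infty)\ \text{ and }\ a_-':=W^-(\cdot,-\infty)&\quad\text{minimise $E$ on }[p_-,q].
\end{align*}
By \eqref{eq:notmin} and its counterpart from below, none of these four states equals $q$, and those which differ from $p_\pm$ are not repelling. The monotonicity of $\mu$ gives
$$W^+\geq\mu[q,p_+]\geq W^0\geq\mu[p_-,q]\geq W^- .$$
The second and fourth terms do not depend on $z$. Therefore
$$p_+\geq a_+'\geq a_+>q>a_-\geq a_-'\geq p_- .$$

\emph{Step 2: joining the minimisers.} Suppose that $a_+'>a_+$. By Remark~\ref{rmk:pair}, a propagating terrace connects $a_+'$ to $a_+$. Its platforms belong to $[q,p_+]$, so none has less energy than $a'_+$ or $a_+$. By the strict inequalities of Lemma~\ref{lem:sign}, its first speed is not negative and its last speed is not positive. The terrace is thus stationary. Since $[a_+,a_+']$ is strictly contained in $[R,P]$, we may replace it by a stationary terrace $\mathcal T^+$ with no repelling intermediate platform. If $a_->a_-'$, we obtain in the same way a terrace $\mathcal T^-$ connecting $a_-$ to $a_-'$.

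\smallskip
\emph{Step 3: conclusion.} In the terrace connecting $P$ to $R$, replace $U^+,U^-$ by
$$W^+,\quad\mathcal T^+,\quad W^0,\quad\mathcal T^-,\quad W^-,$$
omitting the items whose two end states coincide. By Lemma~\ref{lem:wave}, the result is a stationary terrace. The platform $q$ has disappeared and no new platform is repelling. This contradicts our choice of the terrace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Assumption~\ref{ass:chain} holds in all three cases, so Theorem~\ref{th:gen} gives a propagating terrace connecting $\bar p$ to $0$. If an intermediate platform $q_j$ is repelling, Lemma~\ref{lem:sign} and \eqref{eq:notmin} yield $c_j\geq0\geq c_{j+1}$. Hence $c_j=c_{j+1}=0$.

The fronts with zero speed, if any, are consecutive and form a stationary terrace. We have just seen that its intermediate platforms include all the repelling intermediate platforms of the whole terrace. We replace it by the one given by Proposition~\ref{prop:remove}. The speeds remain ordered, and no intermediate platform is now repelling. Statements $(ii)$ and $(iii)$ follow from Lemma~\ref{lem:dich}. Under Assumption~\ref{ass:bi}, the terrace in $(ii)$ has no intermediate platform, which is $(i)$.
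\end{proof}

\section{The counter-propagation property}\label{sec:CP}

\subsection{Reaction terms of class $C^{1,1}$}

The idea is to fill a one-sided neighbourhood of $q$ with periodic subsolutions $\psi(s,\cdot)$ and to take $s$ as a new unknown. The tail of a stationary front then yields a positive supersolution of a linear equation in a half-space, and such a function cannot decay.

\begin{proof}[Proof of Theorem~\ref{th:CP}]
By symmetry, it is enough to treat a state $q$ which is unstable from above. Negative speeds are excluded by Lemma~\ref{lem:sign} and \eqref{eq:notmin}. Suppose that a front with speed $0$ connects a larger state to $q$. This is a stationary solution $u>q$ such that $u-q\to0$ as $x\cdot e\to+\infty$, while $u-q$ stays away from $0$ as $x\cdot e\to-\infty$. The function $u-q$ solves a linear equation with bounded coefficients, so the Harnack inequality gives
\begin{equation}\label{eq:below}
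\inf_{x\cdot e\leq M}(u-q)>0\qquad\text{for every }M\in\R .
\end{equation}

\emph{Step 1: a family of subsolutions.} If $\lambda_q\neq0$, set $\psi(s,x):=q(x)+s\varphi(x)$, where $\varphi>0$ is a principal eigenfunction of $\mathcal L_q$. If $\lambda_q=0$, let $\psi$ be given by Lemma~\ref{lem:curve}. In both cases, for $s_0>0$ small, the map $s\mapsto\psi(s,\cdot)$ is of class $C^{1,1}$ from $[0,s_0]$ to $C^1(\T^N)$, $\psi(0,\cdot)=q$, and $\rho:=\partial_s\psi$ lies between two positive constants. The continuous function
$$H(s,x):=\dv_x(A\nabla_x\psi)+f(x,\psi)$$
equals $s\lambda_q\varphi+O(s^2)$ in the first case and does not depend on $x$ in the second. So, for each small $s>0$, either $H(s,\cdot)>0$ or $H(s,\cdot)\leq0$.

Let $w$ and $p$ be as in \eqref{eq:orbit}. If $H(s,\cdot)\leq0$, then $\psi(s,\cdot)$ is a supersolution which lies above $w(t,\cdot)$ for very negative $t$, hence for all $t$. This is impossible when $\psi(s,\cdot)<p$. After reducing $s_0$, we thus have $H\geq0$ on $[0,s_0]\times\T^N$.

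\smallskip
\emph{Step 2: change of unknown.} Choose $M$ such that $u<\psi(s_0,\cdot)$ in $\Pi:=\{x\cdot e>M\}$. The relation $u(x)=\psi(\sigma(x),x)$ defines a positive function $\sigma\in C^1(\Pi)$, comparable to $u-q$. Set $\tilde\rho(x):=\rho(\sigma(x),x)$ and $X(s,x):=A(x)\nabla_x\psi(s,x)$, so that
$$A\nabla u=X(\sigma,x)+\tilde\rho A\nabla\sigma .$$
The functions $X$, $\partial_sX=A\nabla_x\rho$ and $\dv_xX=H-f(x,\psi)$ are continuous. Mollifying $X$ in $x$ then justifies the chain rule
$$\dv\big[X(\sigma(x),x)\big]=H(\sigma,x)-f(x,u)+A\nabla_x\rho(\sigma,x)\cdot\nabla\sigma$$
in the weak sense. Since $\dv(A\nabla u)=-f(x,u)$, we get
$$\dv(\tilde\rho A\nabla\sigma)=-H(\sigma,x)-A\nabla_x\rho(\sigma,x)\cdot\nabla\sigma .$$
Because $\rho$ is Lipschitz continuous in $s$, the function $\tilde\rho$ is locally Lipschitz continuous and $|\nabla\tilde\rho-\nabla_x\rho(\sigma,x)|\leq C|\nabla\sigma|$ almost everywhere. The matrix $\tilde A:=\tilde\rho^2A$ is bounded and uniformly elliptic. Using the symmetry of $A$, we find
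$$\dv(\tilde A\nabla\sigma)=-\tilde\rho H(\sigma,x)+\tilde\rho A\nabla\sigma\cdot\big(\nabla\tilde\rho-\nabla_x\rho(\sigma,x)\big)\leq K\,\tilde A\nabla\sigma\cdot\nabla\sigma$$
for some constant $K>0$. Hence $\tau:=1-\exp(-K\sigma)$ satisfies
$$\tau>0,\qquad\dv(\tilde A\nabla\tau)\leq0\ \text{ in }\Pi,\qquad\tau\to0\ \text{ as }x\cdot e\to+\infty .$$

\emph{Step 3: conclusion.} By \eqref{eq:below}, there is $\delta>0$ such that $\tau\geq\delta$ for $M<x\cdot e\leq M+1$. Let $\tilde\tau:=\min(\tau,\delta)$ in $\Pi$. Outside $\Pi$, set $\tilde\tau:=\delta$ and $\tilde A:=A$. Then $\dv(\tilde A\nabla\tilde\tau)\leq0$ in $\R^N$. The weak Harnack inequality \cite[Theorem~8.18]{GT}, with dummy variables added if $N\leq2$, gives
$$R^{-N}\int_{B_{2R}}\tilde\tau\leq C\inf_{B_R}\tilde\tau,$$
where the balls are centred at $0$ and $C$ does not depend on $R$. As $R\to+\infty$, the right-hand side tends to $0$. The left-hand side does not, since $\tilde\tau=\delta$ on a half-space. This contradiction shows that the speed is positive.

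Finally, $\overline c_q$ and $\underline c_q$ are themselves speeds of fronts, so $\overline c_q>0>\underline c_q$ for every repelling $q$.
\end{proof}

\subsection{Failure below $C^{1,1}$}

We prescribe a stationary front with algebraic decay. We then choose a reaction term which takes the required values along the graph of this front, but has positive mean in $x$ at every level.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
We work with the states $-1$, $0$, $1$. Adding $1$ to the unknown gives the statement, with $q\equiv1$ and $\bar p\equiv2$.

\smallskip
\emph{Step 1: the reaction term.} Let $\beta:=\gamma/(1-\gamma)$. Choose a smooth $\Phi:\R\to(0,1)$ with $\Phi'<0$, such that $\Phi(\eta)=1-\exp(\eta)$ near $-\infty$ and $\Phi(\eta)=\eta^{-1/\beta}$ near $+\infty$. Choose a smooth $G>0$ with $G\geq|\Phi''|$, and with equality near $\pm\infty$. Then
\begin{equation}\label{eq:G}
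G+|G'|+|\Phi'''|\leq C|\Phi'|\qquad\text{on }\R .
\end{equation}
For $\eps\in(0,1)$, define $f$ on $\R^N\times(0,1)$ by
$$f(x,\Phi(\eta)):=\eps^2\Big[G(\eta)-\big(G(\eta)+\Phi''(\eta)\big)\cos\big(2\pi(x_1-\eta/\eps)\big)\Big].$$
For $u$ close to $1$ this reads $f=\eps^2(1-u)$, and we keep this formula for $u\geq1$. Set $f(x,0):=0$ and $f(x,u):=-f(-x,-u)$ for $u<0$. For small $u>0$ we have, with a constant $k>0$,
$$f(x,u)=k\eps^2u^{1+2\beta}\Big[1-2\cos\big(2\pi(x_1-u^{-\beta}/\eps)\big)\Big].$$
Write $\nabla f$ for the gradient in $(x,u)$. In this range, $|\nabla f|\leq Cu^\beta$, $|\partial_{x_1}\nabla f|\leq C$ and $|\partial_u\nabla f|\leq C/u$. In particular $f$ is of class $C^1$, with $\nabla f(\cdot,0)=0$. For small $0\leq u<u'$, distinguishing the cases $u<u'/2$ and $u\geq u'/2$, we obtain
$$|\nabla f(x,u')-\nabla f(x,u)|\leq C\min\Big((u')^\beta,\frac{u'-u}{u'}\Big)\leq C(u'-u)^\gamma,$$
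because $\beta(1-\gamma)=\gamma$. So $f$ is of class $C^{1,\gamma}$. By \eqref{eq:G}, $\sup|\partial_uf|=O(\eps)$ as $\eps\to0$. We fix $\eps$ such that $|\partial_uf|\leq1/8$.

\smallskip
\emph{Step 2: the periodic steady states.} Let $-1\leq v\leq1$ be one of them. For $i\geq2$, the derivative $w=\partial_iv$ has zero mean and solves $\Delta w+\partial_uf(x,v)w=0$. The Poincar\'e inequality gives $4\pi^2\int w^2\leq\frac18\int w^2$, so $v=v(x_1)$.

If $v$ vanishes at a point $y$, it also vanishes at $y+1$. Since $|v''|\leq|v|/8$, we have $\pi^2\int v^2\leq\int(v')^2\leq\frac18\int v^2$ on $(y,y+1)$, and $v\equiv0$.

Suppose that $0<v<1$. Write $v(0)=\Phi(\eta)$ and $g:=\eps^2G(\eta)>0$. The function $f(\cdot,v(0))$ has mean $g$, and its modulus is at most $3g$. By periodicity, $\omega:=\max|v-v(0)|$ satisfies
$$\omega\leq\max|v''|\leq3g+\omega/8,$$
whence $\omega\leq4g$. Integrating the equation over a period, we reach the contradiction
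$$0=\int_0^1f(x,v)\,dx_1\geq g-\omega/8\geq g/2 .$$
The case $-1<v<0$ reduces to this one by considering $-v(-x)$. Hence the only states are $-1$, $0$ and $1$. The states $\pm1$ are linearly stable, so $0$ is repelling by Theorem~\ref{th:DH}. Thus Assumption~\ref{ass:bi} holds.

\smallskip
\emph{Step 3: the speeds.} By construction, $f(x,\Phi(\eps x_1))=-\eps^2\Phi''(\eps x_1)$. So $\Phi(\eps x_1)$ is a front with speed $0$ connecting $1$ to $0$ in the direction $(1,0,\dots,0)$. By symmetry, $-\Phi(-\eps x_1)$ is a front with speed $0$ connecting $0$ to $-1$ in the same direction. Lemma~\ref{lem:sign} and \eqref{eq:notmin} show that these speeds are respectively the least and the greatest possible.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theo}{0}
\setcounter{equation}{0}
\section*{Appendix}

We use the trichotomy of Dancer and Hess in the following form; see \cite[Theorem~A.1]{GR}. The limits are stated there along integer times. They hold as $t\to\pm\infty$ by continuous dependence on the data.

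\begin{theo}[\cite{DH}]\label{th:DH}
In the gradient case, let $q<p$ be periodic steady states with no periodic steady state strictly in between. Then there is a spatially periodic entire solution $q<w<p$ which converges uniformly to one of the two states as $t\to-\infty$ and to the other as $t\to+\infty$.
\end{theo}

\begin{lem}\label{lem:dich}
In the gradient case, let $q\in\St\setminus\{0,\bar p\}$. Under Assumption~\ref{ass:chain}, $q$ is either stable or unstable from above, and likewise from below. Under Assumption~\ref{ass:multi}, $q$ is either asymptotically stable or repelling.
\end{lem}

\begin{proof}
By Assumption~\ref{ass:chain}, the set of elements of $\St$ larger than $q$ has a minimal element $p$. Let $w$ be given by Theorem~\ref{th:DH}. If $w$ goes from $q$ to $p$, then $q$ is unstable from above. Otherwise, by comparison, $q$ attracts all data between $q$ and $w(0,\cdot)$, and it is stable from above.

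Under Assumption~\ref{ass:multi}, if $q$ is not asymptotically stable, then $p$ is. In that case $w$ cannot go from $p$ to $q$, and $q$ is unstable from above. The same arguments apply below $q$.
\end{proof}

From now on $A$ and $b$ are arbitrary. The next lemma is a standard Lyapunov--Schmidt reduction. Fix a finite $r>N$, so that $W^{2,r}(\T^N)\subset C^1(\T^N)$.

\begin{lem}\label{lem:curve}
Let $f$ be $C^{1,1}$ in $u$ and let $q\in\St$ satisfy $\lambda_q=0$. There is a $C^{1,1}$ map $s\mapsto(\psi(s,\cdot),h(s))\in W^{2,r}(\T^N)\times\R$, defined near $s=0$, such that $\psi(0,\cdot)=q$, $\partial_s\psi>0$ and
$$\dv(A\nabla\psi)+b\cdot\nabla\psi+f(x,\psi)=h(s).$$
Every periodic steady state close enough to $q$ equals $\psi(s,\cdot)$ for some zero $s$ of $h$. If $f$ is analytic in $u$, then $h$ is analytic.
\end{lem}

\begin{proof}
Consider the map
$$\mathcal G(v,h):=\Big(\dv(A\nabla v)+b\cdot\nabla v+f(x,v)-h,\ \int_{\T^N}(v-q)\Big)$$
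from $W^{2,r}\times\R$ to $L^r\times\R$. Near $(q,0)$ it is of class $C^{1,1}$, and it is analytic if $f$ is. Its differential at $(q,0)$ is $(v,h)\mapsto(\mathcal L_qv-h,\int v)$, a Fredholm operator of index $0$. The kernels of $\mathcal L_q$ and of its adjoint are spanned by positive functions $\varphi$ and $\varphi^*$. If $\mathcal L_qv=h$ and $\int v=0$, testing with $\varphi^*$ gives $h=0$, and then $v=0$. So the differential is invertible, and $\mathcal G$ has a local inverse with the same regularity. We set $(\psi(s,\cdot),h(s)):=\mathcal G^{-1}(0,s)$. Then $\partial_s\psi(0,\cdot)=\varphi/\int\varphi>0$, and positivity persists for small $s$. Finally, a periodic steady state which is uniformly close to $q$ is close to it in $W^{2,r}$, so it lies on this curve.
\end{proof}

The continuation argument below is of a kind known for analytic monotone systems; see~\cite{JY}.

\begin{proof}[Proof of Corollary~\ref{cor}]
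In case $(i)$, the terrace of Theorem~\ref{th:gen} has $\Qc=\{0,\bar p\}$, so it is a single front.

For $(ii)$, suppose that $\St$ contains an infinite chain. Let $\Sigma$ be the set of $q\in\St$ which satisfy $\lambda_q=0$ and are limits of other periodic steady states. This set is compact. By \eqref{eq:accum}, it contains the accumulation points of the chain, so it is not empty.

For $q\in\Sigma$, the zeros of the analytic function $h$ of Lemma~\ref{lem:curve} accumulate at $0$, whence $h\equiv0$. Thus the $\psi(s,\cdot)$ form a strictly increasing curve of steady states through $q$. Each of them has principal eigenvalue $0$, with eigenfunction $\partial_s\psi$. Those lying between $0$ and $\bar p$ therefore belong to $\Sigma$.

Take $q\in\Sigma$ with least integral. If $q>0$, then $\psi(s,\cdot)\in\Sigma$ for small $s<0$, which is impossible. So $0\in\Sigma$, and the curve through $0$ shows that $0$ is not isolated in $\St$. In the same way $\bar p$ is not isolated. This contradicts the hypothesis. Hence Assumption~\ref{ass:chain} holds, and Theorem~\ref{th:gen} applies.
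\end{proof}

\end{document}
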